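# Acceptable colorings of o-minimal hyperspaces and the number of sprays that cover ℝᵐ

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work in ZFC and write 𝔠 = 2^{ℵ₀} and $[d]=\{1,\dots,d\}$.

A *hyperspace* is a structure $\mathcal A=(A;(E_i)_{i\in I})$, where $I$ is finite and nonempty and each $E_i$ is an equivalence relation. A coloring $A\to I$ is *$\aleph_\alpha$-acceptable* if each $E_i$-class has fewer than $\aleph_\alpha$ points of color $i$. For $\alpha=0$ it is called *acceptable*.

Given subsets $\vec S=(S_i)_{i\in I}$ of $[d]$, the *$\vec S$-cube* on $X_1\times\dots\times X_d$ is the hyperspace in which $xE_iy$ means that $x$ and $y$ agree outside $S_i$.

A *spray* with center $c\in\mathbb R^m$ is a set that meets every sphere centered at $c$ in a finite set. For $m\ge2$, let $\sigma(m)$ be the least number of sprays that cover $\mathbb R^m$. A finite set $C\subset\mathbb R^m$ *covers* if $\mathbb R^m$ is a union of sprays, one centered at each point of $C$. Equivalently, the hyperspace with the relations $|x-c|=|y-c|$, for $c\in C$, has an acceptable coloring.

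### Previously known results

The main theorem of Schmerl [S18, Theorem 5.7 and Corollary 5.8] concerns semialgebraic hyperspaces over $\mathbb R$. It says that $\mathcal A$ has an acceptable coloring if and only if $\mathfrak c<\aleph_{\operatorname{fcn}(\mathcal A)-1}$. Here $\operatorname{fcn}(\mathcal A)$ is the least $d$ such that, for some tuple $\vec S$ of nonempty subsets of $[d]$, every finite $\vec S$-cube embeds in $\mathcal A$.

Its motivating problem, left open there, is to determine $\sigma(m)$ [S12, Question 2.4]. The best results I know are the following.

* $\sigma(2)=3$ in ZFC (de la Vega [V09]), and any three noncollinear centers cover the plane (Schmerl [S10]).
* $\sigma(m)\ge m+1$. If $\mathfrak c\le\aleph_k$, then $\sigma(m)\le(k+1)(m-1)+1$. See [EJM, Si, S12, S18].
* Andretta and Izmestiev [AI] proved that this upper bound is optimal when $\mathfrak c=\aleph_k$ and the centers are in general position *within a hyperplane*. They proved in ZFC that countably many sprays suffice. They asked whether $m+1$ sprays can cover $\mathbb R^m$, which was open even for $m=3$.

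These results do not determine $\sigma(m)$ for any $m\ge3$, under any value of $\mathfrak c$. Nor do they show in ZFC that it is finite.

### New results

A *$d$-array* in $\mathcal A$ of *type* $\beta:I\to[d]$ is a map $g:X_1\times\dots\times X_d\to A$ such that

* $g$ is injective on every axis-parallel line, and
* for each $i$, $g$ maps every line in direction $\beta(i)$ into a single $E_i$-class.

It has *side* $N$ if $|X_j|=N$ for all $j$. Let $\delta(\mathcal A)$ be the least $d\ge1$ for which there are $d$-arrays of every finite side, or $\infty$ if there is no such $d$. Freezing the unused directions turns any array into one of dimension at most $|I|$. So $\delta(\mathcal A)\le|I|$ whenever it is finite.

Fix an integer $p\ge1$. A *smooth array* is a $C^p$ map on an open box that satisfies the second condition above and has every $\partial_jg$ nowhere zero. Its restriction to a small box is an array.

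**Theorem A.** *Let $\mathcal A$ be definable in an o-minimal expansion of a real closed field $R$.*

1. *For each $\beta:I\to[d]$, conditions (i) and (ii) below are equivalent. If $R$ is uncountable, they are also equivalent to (iii).*
   * *(i) There are arrays of type $\beta$ of every finite side.*
   * *(ii) There is a definable smooth array of type $\beta$.*
   * *(iii) For some $\vec S$ with $\beta(i)\in S_i$ for all $i$, the $\vec S$-cube on $R^d$ embeds in $\mathcal A$.*
2. *For every ordinal $\alpha$, $\mathcal A$ has an $\aleph_\alpha$-acceptable coloring if and only if $\delta(\mathcal A)=\infty$ or $|R|<\aleph_{\alpha+\delta(\mathcal A)-1}$.*
3. *In a definable family of hyperspaces, $\delta$ is determined by the arrays of one fixed finite side. In particular, its level sets are definable.*

By part 1, $\delta=\operatorname{fcn}$ over $\mathbb R$. So Schmerl's criterion is the case of part 2 in which the structure is the real field and $\alpha=0$. We use condition (ii) to compute $\sigma(m)$.

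**Theorem B.**

1. *Let $k\ge1$, $m\ge4k$ and*
$$n=(k+1)(m-k-1)+1.$$
*Then $\mathbb R^m$ is a union of $n$ sprays if and only if $\mathfrak c\le\aleph_k$. In that case almost every $n$-tuple of centers covers. If $\mathfrak c=\aleph_k$, then $\sigma(m)=n$.*
2. *Under CH, $\sigma(m)=\max(m+1,\,2m-3)$ for every $m\ge2$.*
3. *In ZFC, $\sigma(m)$ is finite. There is an integer $n_0(m)$, independent of $\mathfrak c$, such that any $n_0(m)$ points in general position cover.*
4. *If $\mathfrak c>\aleph_\omega$, then $\sigma(m)>3m^2/8$.*

Here *general position* means that any $m+1$ of the points are affinely independent.

Theorem B answers the question of Andretta and Izmestiev for all $m\ge4$. **The space $\mathbb R^4$ is a union of five sprays if and only if CH holds. For $m\ge5$, $\mathbb R^m$ is never a union of $m+1$ sprays** (see also Lemma 5). In dimension three we prove the following.

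**Theorem C.** *Let $C\subset\mathbb R^3$ consist of four noncoplanar points. If $C$ lies on three mutually perpendicular concurrent lines, then $C$ covers if and only if CH holds. Otherwise $C$ covers whenever $\mathfrak c\le\aleph_2$.*

Finally, we answer [S18, Question 3.10].

**Theorem D.** *The $\vec S$-cube on a product $X_1\times\dots\times X_m$ of nonempty sets has no $\aleph_\alpha$-acceptable coloring if and only if there are distinct $t_1,\dots,t_d\in[m]$ such that $\{t_1,\dots,t_d\}$ meets every $S_i$ and $|X_{t_j}|\ge\aleph_{\alpha+j-1}$ for all $j$.*

I do not determine $\sigma(m)$ in the remaining cases. In particular, whether four sprays can cover $\mathbb R^3$ when $\mathfrak c\ge\aleph_3$ remains open.

## 2. Arrays and colorings

The first lemma is the classical argument of Kuratowski [K] and Sierpiński.

**Lemma 1.** *Suppose $|X_j|\ge\aleph_{\alpha+j-1}$ for $j\in[d]$. Then $\prod_jX_j$ is not a union of sets $Z_1,\dots,Z_d$ such that $Z_j$ has fewer than $\aleph_\alpha$ points on each line in direction $j$.*

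*Proof.* We may assume $|X_j|=\aleph_{\alpha+j-1}$. The case $d=1$ is clear. If $d>1$, then $|Z_d|\le\aleph_{\alpha+d-2}$, so some value of the last coordinate does not occur in $Z_d$. Fix that value and use induction. ∎

The next proof uses the reflection method of de la Vega [V15] and Schmerl [S18, §4].

**Lemma 2.** *Let $1\le d\le\infty$ and $N<\omega$. Suppose $\mathcal A$ has no array of side $N$ and dimension at most $d$. If $d=\infty$ or $|A|\le\aleph_{\alpha+d-1}$, then $\mathcal A$ has an $\aleph_\alpha$-acceptable coloring.*

*Proof.* We use induction on $\kappa=|A|$, for all $I$ and $d$ simultaneously. Since there is no 1-array of side $N$, each class of $\bigcap_iE_i$ has fewer than $N$ points.

Suppose $\kappa\le\aleph_\alpha$. For each $i$, label the $E_i$-classes injectively by ordinals below $\omega_\alpha$. Give each point a color $i$ for which the label of its $E_i$-class is largest. An $E_i$-class with label $\gamma$ then has at most $N|\gamma+1|^{|I|}<\aleph_\alpha$ points of color $i$.

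Now suppose $\kappa>\aleph_\alpha$, so that $d\ge2$. Write $A$ as the union of a continuous increasing chain $(A_\xi)_{\xi<\kappa}$ of elementary substructures of size less than $\kappa$. For $J\subseteq I$, let $B_{\xi,J}$ be the set of $a\in A_{\xi+1}\setminus A_\xi$ such that
$$J=\{i:\text{the $E_i$-class of $a$ misses }A_\xi\}.$$
The set $B_{\xi,\varnothing}$ is empty. Indeed, the $\bigcap_iE_i$-class of a point in it would be finite and definable over $A_\xi$, hence contained in $A_\xi$.

For $J\ne\varnothing$, we claim that $(B_{\xi,J};(E_i)_{i\in J})$ has no array of side $N$ and dimension $e\le d-1$. Suppose $g:[N]^e\to B_{\xi,J}$ is one, of type $\beta$. For $i\notin J$ and $s\in[N]^e$, choose $b_{s,i}\in A_\xi$ with $g(s)E_ib_{s,i}$. For each finite $F\subset A_\xi$, the map $g$ witnesses the following first-order statement over $A_\xi$:

> There is an array $(y_s)_{s\in[N]^e}$ of type $\beta$ for $(E_i)_{i\in J}$ that avoids $F$ and satisfies $y_sE_ib_{s,i}$ for all $s$ and all $i\notin J$.

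Applying elementarity repeatedly gives such arrays $g_1,\dots,g_N$ in $A_\xi$ with pairwise disjoint ranges. Put $\beta(i)=e+1$ for $i\notin J$. Then $(s,l)\mapsto g_l(s)$ is an $(e+1)$-array of side $N$ in $\mathcal A$. This contradiction proves the claim.

By induction, color $A_0$ using colors in $I$, and each $B_{\xi,J}$ using colors in $J$. Given an $E_i$-class, let $\eta$ be least such that the class meets $A_\eta$. None of its points outside $A_\eta$ has color $i$. Its points inside $A_\eta$ lie in finitely many of the pieces just colored, because $\eta$ is zero or a successor. So the combined coloring is $\aleph_\alpha$-acceptable. ∎

## 3. Proof of Theorem A

By naming parameters and taking a reduct, we may assume that the language is countable and $\mathcal A$ is $\varnothing$-definable. We use these standard facts about o-minimal expansions of real closed fields [vdD, PS].

* By definable choice, there are $\varnothing$-definable maps $f_i:A\to A$ with $xE_iy\iff f_i(x)=f_i(y)$.
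* Definable closure, $\operatorname{dcl}$, is a pregeometry.
* An independent tuple $t$ is an interior point of every $\varnothing$-definable set containing it. Every $\varnothing$-definable function defined at $t$ is $C^p$ near $t$.

We need one consequence. If $t$ is independent and $F$ is $\varnothing$-definable, then
$$\partial_\ell F(t)=0\ \Longrightarrow\ F(t)\in\operatorname{dcl}(\{t_j:j\ne\ell\}).\tag{1}$$
Indeed, $\partial_\ell F$ then vanishes near $t$. So $F$, as a function of its $\ell$-th variable alone, is constant near $t_\ell$. By the monotonicity theorem, a definable function of one variable takes only finitely many values at points where it is locally constant. This gives (1).

**Part 1, (i)⇒(ii).** We use supports over a basis, as Schmerl does in [S18, §5], but Lemma 1 replaces his canonical partition arguments.

By compactness, some elementary extension contains an array $g$ of type $\beta$ with domain $X^d$, where $|X|=\aleph_d$. Let $T$ be a $\operatorname{dcl}$-basis of that extension. Every finite tuple $a$ is definable over a least finite subset of $T$, denoted $\operatorname{supp}a$. For $a$ in the extension of $A$, we have $\operatorname{supp}f_i(a)\subseteq\operatorname{supp}a$. Put
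$$Z_j=\Big\{s\in X^d:\operatorname{supp}g(s)=\bigcup_{\beta(i)=j}\operatorname{supp}f_i(g(s))\Big\}.$$
Along a line in direction $j$, the union on the right is a fixed finite set, whose definable closure is countable. Since $g$ is injective on the line, $Z_j$ meets it in a countable set. By Lemma 1 with $\alpha=1$, some $s$ lies in no $Z_j$.

Let $a=g(s)$, and let $t=(t_1,\dots,t_r)$ enumerate $\operatorname{supp}a$. For each $j$, choose $\ell(j)$ such that $t_{\ell(j)}\notin\operatorname{supp}f_i(a)$ whenever $\beta(i)=j$. Write $a=F(t)$ and $f_i(a)=F_i(t)$, where $F$ and $F_i$ are $\varnothing$-definable and $F_i$ does not depend on variable number $\ell(\beta(i))$.

Near $t$, the map $F$ is $C^p$, takes values in the extension of $A$, and satisfies $f_i\circ F=F_i$. By (1) and the minimality of the support, every $\partial_\ell F$ is nonzero near $t$. Hence
$$u\longmapsto F\Big(t+\sum_{j=1}^du_je_{\ell(j)}\Big),$$
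where the $e_\ell$ are the standard basis vectors, is a smooth array of type $\beta$ on a small box. The existence of a point $t$ and a box with this property is a first-order statement, so it holds in $R$.

**Part 1, remaining implications.** Each of (ii) and (iii) implies (i) by restriction.

Suppose $R$ is uncountable and $g$ is as in (ii). Let $h$ range over $g$ and the maps $f_i\circ g$. Shrink the box $\prod B_j$ so that each $h$ is $C^1$ and each partial derivative of each coordinate of $h$ has constant sign, possibly zero. Put $S_i=\{j:\partial_j(f_i\circ g)=0\}$. Then $\beta(i)\in S_i$.

Name the parameters defining $g$ and the box. A basis of $R$ has size $|R|$. Split it into $d$ parts of that size, and move the $j$-th part into $B_j$ by a $\varnothing$-definable bijection $R\to B_j$. This gives disjoint sets $T_j\subset B_j$ of size $|R|$ whose union is independent.

Let $s,s'\in\prod T_j$, with $s_j\ne s'_j$ and $\partial_jh\ne0$. Then $h(s)\ne h(s')$, since otherwise $s_j$ would be definable from $s'$ and the other coordinates of $s$. So $g$ is injective on $\prod T_j$, and $g(s)E_ig(s')$ holds exactly when $s$ and $s'$ agree outside $S_i$. This is (iii).

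**Part 2.** Write $\delta=\delta(\mathcal A)$. Suppose $\delta$ is finite and $|R|\ge\aleph_{\alpha+\delta-1}$. Some single type $\beta:I\to[\delta]$ occurs for every finite side. By part 1 there is an array $g$ of that type on an open box, whose sides have size $|R|$. If $\chi$ were an $\aleph_\alpha$-acceptable coloring, the sets $Z_j=\{s:\beta(\chi(g(s)))=j\}$ would contradict Lemma 1.

Conversely, if $\delta=1$ and $|R|<\aleph_\alpha$, every coloring works. If $\delta\ge2$, there is one $N$ for which no array of dimension less than $\delta$ has side $N$. This also holds for $\delta=\infty$, since only dimensions at most $|I|$ matter. Apply Lemma 2 with $d=\delta-1$.

**Part 3.** Fix a definable family $(\mathcal A_b)$ and a type $\beta$. Let $\varphi_N(b)$ say that $\mathcal A_b$ has an array of type $\beta$ and side $N$. For each formula $\psi$, let $\theta_\psi(b)$ say that $\psi$, with some parameters, defines a smooth array of type $\beta$ in $\mathcal A_b$.

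By part 1, $\bigwedge_N\varphi_N$ is equivalent to $\bigvee_\psi\theta_\psi$ in every model of the theory. By compactness, one $\varphi_N$ implies all the others. Only finitely many types have $d\le|I|$, so one $N$ works for all of them. ∎

## 4. Sprays: lower bounds

From now on take $p=2m$. For finite nonempty $C\subset\mathbb R^m$, let $\delta(C)$ be the invariant of the associated hyperspace. Theorem A gives the following criterion.

**Corollary 3.** *The number $\delta(C)$ is the least $d$ for which there are a partition $C=C_1\cup\dots\cup C_d$ and a $C^p$ map $g$ from an open box in $\mathbb R^d$ to $\mathbb R^m$ satisfying*
$$\partial_jg\ne0,\qquad\partial_j|g-c|^2=0\quad(j\in[d],\ c\in C_j)\tag{2}$$
*everywhere. The set $C$ covers if and only if $\delta(C)=\infty$ or $\mathfrak c<\aleph_{\delta(C)-1}$.*

The map $g$ need not be assumed definable, because any solution of (2) yields arrays of every finite side. When $d=\delta(C)$, all the parts $C_j$ are nonempty.

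Below, a *plane* is a two-dimensional linear subspace, and all projections are orthogonal.

**Lemma 4.** *Let $U_1,\dots,U_q$ be mutually orthogonal planes, and let $C=D_1\cup\dots\cup D_q$ be a partition. Suppose the projection of $D_j$ to $U_j$ consists of $r_j$ collinear points. Then $\delta(C)\le r_1+\dots+r_q$.*

*Proof.* We start with the planar linearization used in [S10]. For points $(a_1,0),\dots,(a_r,0)$ and small $s\in\mathbb R^r$, put
$$y=\sum_ls_l,\qquad\gamma(s)=\Big(y,\ \sqrt{1+2\textstyle\sum_la_ls_l-y^2}\Big).$$
Then $\partial_i\gamma\ne0$, and
$$|\gamma(s)-(a_i,0)|^2=1+a_i^2+2\sum_l(a_l-a_i)s_l$$
does not depend on $s_i$.

Construct such a map $\gamma_j$ into each $U_j$ for the projection of $D_j$, using disjoint sets of variables. By Pythagoras, $g=\sum_j\gamma_j$ satisfies (2) when each center is assigned to the variable of its projection. ∎

**Lemma 5.** *Let $1\le d\le m/2$.*

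* *(a) If $|C|\le d(m-d)$, then $\delta(C)\le d$.*
* *(b) If $|C|\le d(m-d)+1$, then $\delta(C)\le d+1$.*
* *(c) If $|C|\le dm-\binom d2$, then $\delta(C)<\infty$.*

*Proof.* (a) We have $\sum_{j=1}^d(m-2j+1)=d(m-d)$. So split $C$ into sets $D_j$ with $|D_j|\le m-2j+1$. Successively choose a plane $U_j$ orthogonal to $U_1,\dots,U_{j-1}$ and to all differences of points of $D_j$. This is possible because those vectors span at most $2(j-1)+(m-2j)=m-2$ dimensions. Each $D_j$ projects to at most one point of $U_j$, so Lemma 4 applies.

(b) Do the same with all but one point, and then add that point to $D_d$. The projection of $D_d$ now has at most two points, which are collinear.

(c) Split $C$ into sets $D_j$ with $|D_j|\le m-j+1$. Successively choose orthonormal vectors $\nu_1,\dots,\nu_d$, with $\nu_j$ orthogonal to all differences of points of $D_j$. Each choice has at most $(j-1)+(m-j)=m-1$ linear constraints. Extend to an orthonormal system $\nu_1,\dots,\nu_d,w_1,\dots,w_d$. The projection of $D_j$ to $U_j=\operatorname{span}(\nu_j,w_j)$ is collinear, so Lemma 4 applies. ∎

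A set with $\delta(C)\le2$ never covers. So (b) with $d=1$ recovers $\sigma(m)\ge m+1$. Part (a) with $d=2$ proves in ZFC that $\sigma(m)\ge2m-3$ for $m\ge4$.

## 5. Sprays: upper bounds

Let $g$ satisfy (2). For a set $S$ of at most $p$ directions, write $\partial_S=\prod_{j\in S}\partial_j$. Differentiating (2) gives
$$\partial_S|g|^2=2\langle c,\partial_Sg\rangle\qquad\text{for all }c\in\bigcup_{j\in S}C_j.\tag{3}$$
Thus $\partial_Sg$ is orthogonal to all differences of these centers. In particular,
$$\bigcup_{j\in S}C_j\text{ affinely spans }\mathbb R^m\ \Longrightarrow\ \partial_Sg=0\text{ and }\partial_S|g|^2=0.\tag{4}$$

**Lemma 6.** *Let $g$ satisfy (2). Suppose $C_1,\dots,C_q$ are nonempty and $C_i\cup C_j$ affinely spans $\mathbb R^m$ whenever $i<j\le q$. Then there are mutually orthogonal planes $U_1,\dots,U_q$ such that $C_j$ projects to a single point of $U_j$.*

*Proof.* Freeze the variables after the $q$-th. For $i\ne j$, (4) gives $\partial_i\partial_jg=0$ and
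$$0=\partial_i\partial_j|g|^2=2\langle\partial_ig,\partial_jg\rangle.$$
So $\partial_jg$ depends only on $s_j$. Let $V_j$ be the span of its values. The variables are independent, so the spaces $V_j$ are mutually orthogonal. By (3), $V_j$ is orthogonal to all differences of points of $C_j$.

Finally, $\dim V_j\ge2$. Otherwise a nonconstant curve $s_j\mapsto g(s)$ would lie both on a line and on a sphere. Choose any plane $U_j\subseteq V_j$. ∎

**Lemma 7.** *Outside a semialgebraic subset of $(\mathbb R^m)^n$ of dimension less than $mn$, an $n$-tuple consists of distinct points in general position and has the following property. Whenever disjoint subsets $C_1,\dots,C_q$ of it project to single points of mutually orthogonal planes $U_1,\dots,U_q$, respectively,*
$$|C_1|+\dots+|C_q|\le q(m-q).$$

*Proof.* Distinctness and general position fail only on a set of smaller dimension.

Fix $q\le m/2$ and the index sets of the $C_j$. Given the earlier planes, $U_j$ ranges over a Grassmannian of dimension $2(m-2j)$. Choosing a point $u_j\in U_j$ adds two parameters. So the data $(U_j,u_j)_{j\le q}$ have dimension
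$$\sum_{j=1}^q2(m-2j+1)=2q(m-q).$$
Requiring a center to project to $u_j$ imposes two independent linear conditions on that center. The tuples admitting such data therefore form a semialgebraic set of dimension at most
$$mn+2q(m-q)-2\sum_j|C_j|.$$
This is less than $mn$ if the stated inequality fails. There are only finitely many choices of $q$ and of the index sets. ∎

### Proof of Theorem B(1)

Put $d=k+1$. Then $n=d(m-d)+1$ and $2d\le m$. By Lemma 5 and Corollary 3, a covering by $n$ sprays implies $\mathfrak c\le\aleph_k$, and a covering by $n-1$ sprays implies $\mathfrak c<\aleph_k$.

It remains to show that an $n$-point set $C$ as in Lemma 7 has $\delta(C)>d$. Suppose not. Take a solution of (2) with at most $d$ parts. List their sizes as $n_1\ge\dots\ge n_d$, padding with zeros if necessary. Since $n>d(m-d)$, there is a least $q\in[d]$ with
$$n_1+\dots+n_q>q(m-q).\tag{5}$$
By minimality,
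$$n_q\ge q(m-q)+1-(q-1)(m-q+1)=m-2q+2>0.$$
If $q\ge2$, minimality also gives
$$n_{q-1}+n_q\ge q(m-q)+1-(q-2)(m-q+2)=2m-4q+5.$$
This is at least $m+1$, because $q\le k+1$ and $m\ge4k$.

So any two of $C_1,\dots,C_q$ together contain at least $m+1$ points, and hence affinely span $\mathbb R^m$. Lemmas 6 and 7 now contradict (5). ∎

### Proof of Theorem B(2) and B(4)

For $m\ge4$, part 2 is part 1 with $k=1$.

For $m\in\{2,3\}$, let $C$ consist of $m+1$ affinely independent points. By (4), $\delta(C)\ne1$. If $\delta(C)=2$, Lemma 6 gives two orthogonal planes in $\mathbb R^m$, which is impossible. So $\delta(C)\ge3$, and $C$ covers under CH. Together with $\sigma(m)\ge m+1$, this proves part 2.

For part 4, apply Lemma 5(c) with $d=\lfloor m/2\rfloor$. If $\mathfrak c>\aleph_\omega$, it gives
$$\sigma(m)\ge dm-\binom d2+1>\frac{3m^2}8.\qquad∎$$

### Proof of Theorem B(3)

We use Ramsey's theorem to prevent cancellation in a sum over subsets. The same device appears in Pouzet's work on orbit algebras [P].

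Partition $\mathbb R^m\setminus\{0\}$ into finitely many cones such that any two vectors in the same cone have positive inner product. Regard these cones and $\{0\}$ as colors. By the finite Ramsey theorem, there is $n_0(m)$ with the following property. Whenever the subsets of size at most $m$ of an $n_0(m)$-element set are given these colors, there is a $2m$-element subset $H$ within which the color depends only on the size.

Let $C$ consist of $n_0(m)$ points in general position. We show that $\delta(C)=\infty$.

Suppose instead that (2) has a solution. Choose $s^0$ in its box and substitute $s_j=s_j^0+\sum_{c\in C_j}u_c$. This gives a solution $g$ near $0$ with one variable for each center. Translate both $g$ and $C$ so that $g(0)=0$.

For $S\subseteq C$ with $|S|\le2m$, put $v_S=\partial_Sg(0)$. Then $v_S\ne0$ when $|S|=1$. By (4), $v_S=0$ when $|S|>m$.

Color each $S$ of size at most $m$ by the color of $v_S$, and take $H$ as above. Let $r\in[m]$ be largest such that $v_S\ne0$ for the $r$-element subsets of $H$. Choose $S\subseteq H$ with $|S|=2r$. Then $v_S=0$, so (3) and the Leibniz rule give
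$$0=\partial_S|g|^2(0)=\sum_{T\subseteq S}\langle v_T,v_{S\setminus T}\rangle.$$
If $|T|\ne r$, then $T$ or $S\setminus T$ has more than $r$ elements, so the term vanishes. If $|T|=r$, both vectors lie in the same cone, so the term is positive. This is a contradiction. ∎

## 6. Proof of Theorem C

The proof of Theorem B(2) showed that $\delta(C)\ge3$. By Corollary 3, it suffices to show that $\delta(C)=3$ exactly when $C$ lies on three mutually perpendicular concurrent lines.

If it does, take those lines as coordinate axes and put
$$g(s)=\big(\sqrt{1+s_2-s_3},\ \sqrt{1+s_3-s_1},\ \sqrt{1+s_1-s_2}\big)$$
near $0$. Then $|g|^2=3$, and the $j$-th coordinate of $g$ does not depend on $s_j$. So the distance from $g$ to any point of the $j$-th axis does not depend on $s_j$. Also $\partial_jg\ne0$, so $\delta(C)=3$.

Conversely, suppose $\delta(C)=3$. Take a solution $g$ of (2) with parts $\{c,c'\}$, $\{c_1\}$, $\{c_2\}$ and corresponding variables $s_0,s_1,s_2$.

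Write $g=(t,r,\theta)$ in cylindrical coordinates about the line $cc'$. The distances to $c$ and $c'$ determine $t$ and $r$, so these depend only on $(s_1,s_2)$. Since $\partial_0g\ne0$, we have $r>0$ and $\partial_0\theta\ne0$.

For $i=1,2$, write $c_i=(t_i,r_i,\theta_i)$. Noncoplanarity gives $r_i>0$ and $|\rho|<1$, where $\rho=\cos(\theta_1-\theta_2)$. Put
$$a_i=\frac{(t-t_i)^2+r^2}{2r_i},\qquad p_i=\frac{\partial_ir}r,\qquad q_i=\frac{\partial_ia_i}r.$$
Condition (2) says that $a_i-r\cos(\theta-\theta_i)$ does not depend on $s_i$. On a smaller box where neither $\sin(\theta-\theta_i)$ vanishes, this reads
$$\partial_i\theta=P_i(s_1,s_2,\theta):=\frac{p_i\cos(\theta-\theta_i)-q_i}{\sin(\theta-\theta_i)}.$$
If $p_i=q_i=0$ on an open box, then $r$, $t$ and $\theta$ are independent of $s_i$ there, contrary to (2). So we may shrink the box until $(p_i,q_i)\ne(0,0)$ everywhere, for both $i$.

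Let a prime denote $\partial/\partial\theta$. Equality of the mixed partial derivatives of $\theta$ gives
$$\partial_2P_1+P_1'P_2=\partial_1P_2+P_2'P_1,$$
where $\partial_1$ and $\partial_2$ are now taken with $\theta$ fixed. For fixed $(s_1,s_2)$, varying $s_0$ shows that this holds on an interval of values of $\theta$. It is therefore an identity of meromorphic functions of $\theta$.

At $\theta_1$ and $\theta_1+\pi$, only $P_1'P_2$ can have a double pole. At $\theta_2$ and $\theta_2+\pi$, only $P_2'P_1$ can. The coefficients of these double poles must vanish, so
$$(\varepsilon p_1-q_1)(\varepsilon\rho p_2-q_2)=0,\qquad(\varepsilon\rho p_1-q_1)(\varepsilon p_2-q_2)=0\qquad(\varepsilon=\pm1).\tag{6}$$

For each $i$, the equation $q_i=\xi p_i$ has at most one solution $\xi$. If $\rho\ne0$, the numbers $\pm1,\pm\rho$ are distinct, so at most two of the four equations (6) can hold. Hence $\rho=0$. Now (6) forces $q_1=q_2=0$.

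Thus $a_i$, and therefore also $y_i=r\cos(\theta-\theta_i)$, is independent of $s_i$. Since $\rho=0$, we have $r^2=y_1^2+y_2^2$, so $\partial_1\partial_2(r^2)=0$. The definition of $a_i$ then gives
$$\partial_1\partial_2\big((t-t_i)^2\big)=0\qquad(i=1,2).$$

If $t_1\ne t_2$, these two equations imply $\partial_1\partial_2t=0$ and $(\partial_1t)(\partial_2t)=0$. So $\partial_it=0$ on a smaller box, for some $i$. Together with $q_i=0$ this gives $p_i=0$, a contradiction.

Hence $t_1=t_2$. So the perpendiculars from $c_1$ and $c_2$ to the line $cc'$ have the same foot. They are perpendicular to each other because $\rho=0$. These two lines and $cc'$ are the required three lines. ∎

## 7. Proof of Theorem D

Suppose $t_1,\dots,t_d$ exist, and fix all the other coordinates. Given an $\aleph_\alpha$-acceptable coloring, let $Z_j$ consist of the points whose color $i$ satisfies $t_j\in S_i$. These sets contradict Lemma 1.

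Now suppose no such sequence exists. For each subset $Y$ of each $X_j$, fix a well-order of type $|Y|$. Given a point $x$, start with $Y_j=X_j$ and with all coordinates active. While some active $Y_j$ has size at least $\aleph_\alpha$, do the following.

1. Let $\kappa$ be the largest size of an active $Y_j$.
2. Among the active $j$ with $|Y_j|=\kappa$, select one for which the rank $\gamma$ of $x_j$ in $Y_j$ is largest. Deactivate it.
3. Replace every other active $Y_j$ of size $\kappa$ by the set of its elements of rank at most $\gamma$.

Throughout, $x_j\in Y_j$ for every active $j$, and $\kappa$ strictly decreases from one round to the next. If $j_1,\dots,j_e$ are selected in that order, then $|X_{j_l}|\ge\aleph_{\alpha+e-l}$. By hypothesis, some $S_i$ misses $\{j_1,\dots,j_e\}$. Give $x$ such a color $i$.

Consider the points of color $i$ in one $E_i$-class that have a given selection sequence. They agree in all the selected coordinates. The sequence and those coordinates determine the final active sets $Y_j$, each of size less than $\aleph_\alpha$. So there are fewer than $\aleph_\alpha$ such points. There are only finitely many selection sequences, so the coloring is $\aleph_\alpha$-acceptable. ∎
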